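# UNIVERSALITY OF CATALYTIC BRANCHING MODELS IN THE PLANE

Claude

*Autonomous unpublished manuscript*

We consider two critically branching populations on $\mathbb Z^2$, modelled by particles or by interacting diffusions. The branching rate of each type is a general function of the local sizes of both populations. No monotonicity, duality or autonomy of one type is assumed.

We show that on the diffusive scale the rates act only through four constants, which are read off at infinity. From this we obtain invariance principles for the independent, the catalytic and the mutually catalytic class. In the last class we assume a bound on the limiting collision rate, and for proportional diffusion rates we prove a comparison with the Dawson–Perkins model at every rate. In the first two classes the genealogical forests converge as well, and their limit is universal.

## 1. Introduction

Neutral two-type branching models are commonly sorted into three universality classes: independent, catalytic and mutually catalytic branching. Greven, Popovic and Winter [14] start from this classification and determine the genealogy of the standard nonspatial catalytic model. Their analysis uses the fact that the catalyst is autonomous.

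A classification of this kind predicts that a spatial system with general interaction behaves on large scales like one of the standard models. The evidence for this comes from renormalization on the hierarchical group. In the mean-field limit, passing from one scale to the next acts as a map on the branching rates. This map was studied for one type in [1] and for mutually catalytic branching in [3]. For two types, Dawson, Greven, den Hollander, Sun and Swart [10] found, under regularity assumptions at infinity, the fixed points
$$g_i^*(z)=b_iz_i+c_iz_1z_2,\qquad i=1,2, \tag{1.1}$$
and investigated their domains of attraction. These results concern the map. They do not give a limit theorem on a Euclidean lattice, where successive scales are not separated.

The Euclidean lattice on which all the models (1.1) are formally scale invariant is $\mathbb Z^2$. The standard models have been studied there individually. Catalytic branching random walk is analyzed in [12], and its continuum counterpart is constructed in [8]. The mutually catalytic diffusions of Dawson and Perkins [11] have a scaling limit when the rate is small [6, 7, 9]. For mutually catalytic particles, Jamchi Fugenfirov and Mytnik [16] treat large tori in $d\ge3$ at small rates, and they raise the question of the recurrent dimensions. For one type, general rates can be handled by comparison [4], and there are low-density limit theorems [5]. Comparison is not available when two types drive each other's branching.

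In the present paper we prove universality on $\mathbb Z^2$, at fixed density and with fixed rates. We show that a general pair of rates can be replaced, in space-time mean, by a pair of the form (1.1). We then prove convergence of the populations in each of the three classes, and of the genealogies in the first two. The restrictions that remain are listed in Section 4.4.

The mechanism is roughly as follows. By recurrence, a typical site stops branching. Around a typical individual, the other type disappears. Still, the mean of the product of the two densities is conserved, so it has to be carried by rare sites where both densities are large. Hence only the behavior of the rates near $(\infty,0)$, $(0,\infty)$ and $(\infty,\infty)$ is felt.

*Outline.* Section 2 fixes the spaces and topologies. Section 3 defines the model, and Section 4 states the results. In Section 5 we replace the rates. In Section 6 we control the collisions and identify the limiting martingale problem. Sections 7 and 8 show uniqueness of the limit in the three classes. Section 9 treats the forests.

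## 2. Preliminaries on measures and forests

Let $\mathcal M$ be the space of Radon measures on $\mathbb R^2$ with the vague topology. We identify a function with the measure having it as density, and write $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$. The semigroup of standard planar Brownian motion is $P_t$, with kernel $P_t(x,y)$.

*Collision local time.* Let $X,Y$ be continuous $\mathcal M$-valued processes. A random measure $L$ is their *collision local time* (compare [2]) if, for all continuous $\varphi$ with compact support in time and space,
$$\iint\varphi(s,x)\,P_\varepsilon X_s(x)\,P_\varepsilon Y_s(x)\,dx\,ds\ \longrightarrow\ \int\varphi\,dL\qquad\text{in }L^1\text{ as }\varepsilon\downarrow0. \tag{2.1}$$

*Forests and sampling measures.* A point of the family forest of a particle system is a pair $(t,\iota)$, where $\iota$ is an individual alive at time $t$. As in [14], the distance between $(t,\iota)$ and $(t',\iota')$ is $t+t'-2\tau$. Here $\tau\le t\wedge t'$ is the last time at which they have the same ancestor, and $\tau=0$ if there is none. Each point has a mark $(i,t,x)$, consisting of its type, time and position.

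Given a measure $\mu$ on the forest, the $k$th *sampling measure* $\nu_k$ is the image of $\mu^{\otimes k}$ under the map which records the $k$ marks and the matrix of mutual distances. We use vague convergence of all $\nu_k$. This is Gromov-weak convergence [13], in the form that allows isolated individuals in the limit [15]. A Gromov–Hausdorff limit need not exist in our setting: a reactant that meets no catalyst consists of a growing number of disjoint lines.

*Notational conventions.* The symbol $\Rightarrow$ denotes convergence in law, with the Skorohod topology for processes. Predictable brackets are written $\langle\!\langle\cdot,\cdot\rangle\!\rangle$. The letter $B$ denotes a ball in $\mathbb R^2$. Constants $C$ may depend on the model, on $B$ and on a time horizon $T$, but not on the scaling parameter.

## 3. Two-type branching model

### 3.1. Definition of the model

Let $q:\mathbb Z^2\to[0,\infty)$ be symmetric, finitely supported and irreducible, with $\sum_e q(e)ee^{\mathsf T}$ equal to the identity matrix. Let $I=\mathbb N_0$ in the particle case and $I=[0,\infty)$ in the diffusion case. Put
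$$h(z)=(1+z_1)(1+z_2),\qquad z\in I^2.$$

**Definition 3.1 (Admissible rates).** A pair $g=(g_1,g_2)$ of continuous functions $I^2\to[0,\infty)$ is *admissible* if the following hold for $i=1,2$.

- **(A1)** $g_i\le Ch$, and $g_i(z)=0$ when $z_i=0$.
- **(A2)** $g_i/h$ has a limit at each of the points $(\infty,0)$, $(0,\infty)$ and $(\infty,\infty)$.
- **(A3)** For each $\delta>0$, $g_i$ is bounded away from zero on $\{z_1,z_2\ge\delta\}$. If $b_i>0$, it is also bounded away from zero on bounded subsets of $\{z_i\ge\delta\}$.

Here
$$b_1=\lim_{z\to(\infty,0)}\frac{g_1}{h},\qquad b_2=\lim_{z\to(0,\infty)}\frac{g_2}{h},\qquad c_i=\lim_{z\to(\infty,\infty)}\frac{g_i}{h}.$$
We define $g^*$ by (1.1) with these constants, and put $\gamma=\sqrt{c_1c_2}$.

Condition (A2) is modelled on [10]. Together with (A1), it implies that $(g_i-g_i^*)/h$ tends to zero at all three points. Some condition like (A3) is needed, since a diffusion system started at a constant zero of $g$ need never move.

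**Definition 3.2 (The systems).** The state is $w_t=(u^1_t,u^2_t)=(u_t,v_t):\mathbb Z^2\to I^2$. The initial state is deterministic and bounded.

- In the *particle system* there are finitely many individuals, each jumping by $e$ at rate $q(e)$. At rate $g_i(w_t(x))$, a uniformly chosen individual of type $i$ at $x$ is replaced by 0 or 2 offspring with equal probability.
- A *diffusion system* is any nonnegative weak solution of
$$du^i_t(x)=\sum_eq(e)\big(u^i_t(x+e)-u^i_t(x)\big)\,dt+\sqrt{g_i(w_t(x))}\,dW^i_t(x),$$
with independent Brownian motions, such that $\sup_{t\le T,\,x}\mathbb E|w_t(x)|^p<\infty$ for all $p$ and $T$.

Such solutions exist by the usual approximation with finite boxes, as in [11]. We do not need their uniqueness. The particle system does not explode, since its total size is a nonnegative local martingale. By (A1) and Gronwall's lemma, it satisfies the same moment bounds.

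### 3.2. Rescaling of the model

For each $N$ take a system with the same admissible $g$, and set
$$w^N_t(x)=w_{Nt}(\lfloor\sqrt N x\rfloor),\qquad x\in\mathbb R^2.$$
We assume throughout that both components of $w_0^N$ are bounded by a constant $\theta$, and that $w_0^N\to\rho=(\rho^1,\rho^2)$ vaguely. The limit $\rho$ may have infinite mass.

In the particle case we rescale times and positions in the forest in the same way. We equip the rescaled forest with $N^{-1}$ times its length measure, and denote its sampling measures by $\nu_k^N$.

Let $\Pi$ denote averaging over the lattice cells of side $N^{-1/2}$. Put
$$\nabla_e\varphi(x)=\varphi(x+e/\sqrt N)-\varphi(x),\qquad \mathcal A=N\sum_eq(e)\nabla_e,\qquad S_t=e^{t\mathcal A}\Pi.$$
Let $p_t(x,y)$ be the kernel of $S_t$. By the local central limit theorem, for every $t>0$,
$$\sup_x\|p_t(x,\cdot)-P_t(x,\cdot)\|_1\xrightarrow[N\to\infty]{}0,\qquad p_t(x,y)\le\frac{\kappa}{t}. \tag{3.1}$$
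Here $\kappa=\sup_t t\,\mathbb P\{\text{the $q$-walk is at its starting point at time }t\}<\infty$. Set
$$\gamma_0=\frac1{2\pi\kappa}.$$
For the nearest neighbor walk, $\gamma_0\approx0.72$.

We also use $\hat p_t(x,y)=\sum_e p_t(x,y+e/\sqrt N)$, where the sum runs over $\{0\}\cup\operatorname{supp}q$. This kernel dominates both $p_t(x,\cdot)$ and $|\nabla_ep_t(x,\cdot)|$, and
$$\langle\hat p_r(x,\cdot),\hat p_s(y,\cdot)\rangle\le\frac C{r+s},\qquad \int\langle\hat p_r(x,\cdot),\hat p_s(y,\cdot)\rangle\,dy\le C. \tag{3.2}$$

### 3.3. Martingales and the continuum models

We often drop the superscript $N$. For bounded integrable $\varphi$,
$$M^i_t(\varphi)=\langle u^i_t,\varphi\rangle-\langle u^i_0,\varphi\rangle-\int_0^t\langle u^i_s,\mathcal A\varphi\rangle\,ds$$
is a martingale, with
$$\frac d{ds}\langle\!\langle M^i(\varphi),M^i(\psi)\rangle\!\rangle_s=\langle g_i(w_s),\Pi\varphi\,\Pi\psi\rangle+\chi\sum_eq(e)\langle u^i_s,\nabla_e\Pi\varphi\,\nabla_e\Pi\psi\rangle. \tag{3.3}$$
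Here $\chi=1$ for particles and $\chi=0$ for diffusions. Martingales of different types have zero quadratic covariation.

Likewise, $s\mapsto\langle u^i_s,S_{t-s}\varphi\rangle$ is a martingale. Its bracket is given by (3.3) with $S_{t-s}\varphi$ in place of $\varphi$. Consequently,
$$\mathbb E u^i_t(x)=S_tu^i_0(x),\qquad \mathbb E[u_t(x)v_t(y)]=S_tu_0(x)\,S_tv_0(y),\qquad \mathbb Eh(w_t(x))\le(1+\theta)^2. \tag{3.4}$$

**Definition 3.3 (Limit martingale problem).** A continuous $\mathcal M^2$-valued process $X=(X^1,X^2)$ solves $\mathrm{MP}(b,c,\rho)$ if the following hold. First, $X_0=\rho$. Second, $X^1$ and $X^2$ have a collision local time $L$. Third, for $\varphi\in C_c^\infty(\mathbb R^2)$ the processes
$$\langle X^i_t,\varphi\rangle-\langle X^i_0,\varphi\rangle-\int_0^t\langle X^i_s,\tfrac12\Delta\varphi\rangle\,ds$$
are square integrable martingales, orthogonal for different $i$, with brackets
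$$b_i\int_0^t\langle X^i_s,\varphi^2\rangle\,ds+c_i\int_{[0,t]\times\mathbb R^2}\varphi^2\,dL.$$

## 4. Results

### 4.1. The effective branching rates

The first result holds for all values of the four constants.

**Theorem 1 (Replacement of the rates).** *For every admissible $g$, all $T$ and $B$, and $i=1,2$,*
$$\int_0^T\!\!\int_B\mathbb E\big|g_i(w^N_t(x))-g_i^*(w^N_t(x))\big|\,dx\,dt\xrightarrow[N\to\infty]{}0.$$

### 4.2. Limit of the populations

**Proposition 4.1 (Limit points).** *If $\gamma<\gamma_0$, then $(w^N)$ is tight in $D([0,\infty),\mathcal M^2)$, and every limit point solves $\mathrm{MP}(b,c,\rho)$.*

**Theorem 2 (The three universality classes).** *Let $g$ be admissible, and assume one of the following:*

1. *(independent class) $c_1=c_2=0$;*
2. *(catalytic class) $c_1=0<c_2$, or the same with the types interchanged;*
3. *(mutually catalytic class) $b_1=b_2=0$ and $0<\gamma<\gamma_0$.*

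*Then $w^N\Rightarrow X$, where $X$ solves $\mathrm{MP}(b,c,\rho)$. The law of $X$ depends only on $(b_1,b_2,c_1,c_2)$ and $\rho$. In particular, it is the same for particles and for diffusions.*

In case 1 the limit is a pair of independent super-Brownian motions, where rate zero means heat flow. In case 2, $X^1$ is a super-Brownian motion and $X^2$ is a super-Brownian reactant in the medium $b_2+c_2X^1$. In case 3 the theorem applies in particular to the Dawson–Perkins model. So the limit is the process of [6, 7] wherever their construction applies.

As an example, take the particle system with $g_1=z_1(1+\sqrt{z_2})$ and $g_2=z_1z_2$. The reactant has an unbounded effect on the branching rate of the catalyst, yet the catalyst is autonomous in the limit. Case 3 contains the mutually catalytic particle system $g_1=g_2=\gamma z_1z_2$.

For proportional diffusion rates, universality holds at every collision rate.

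**Theorem 3 (All collision rates).** *Consider diffusion systems with admissible $g$ such that $\gamma>0$ and $c_2g_1=c_1g_2$. Let $w^{*,N}$ be the rescaled system with rates $(c_1z_1z_2,c_2z_1z_2)$ and the same initial state. Then for all $t_1,\dots,t_k$ and all bounded continuous $G$,*
$$\mathbb EG(w^N_{t_1},\dots,w^N_{t_k})-\mathbb EG(w^{*,N}_{t_1},\dots,w^{*,N}_{t_k})\xrightarrow[N\to\infty]{}0.$$

### 4.3. Limit of the forests

The next result is a spatial counterpart, for general interactions, of the joint limit theorem for catalyst and reactant forests in [14].

**Theorem 4 (Universality of the genealogy).** *For particle systems in the independent or the catalytic class,*
$$\big(w^N,(\nu^N_k)_{k\ge1}\big)\Rightarrow\big(X,(\nu_k)_{k\ge1}\big),$$
*and the law of the limit depends only on $(b_1,b_2,c_1,c_2)$ and $\rho$.*

The mean genealogy of pairs is universal for all admissible rates.

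**Corollary 4.2 (Splitting times of pairs).** *Consider a particle system with admissible $g$. Let $0<s<t\wedge t'$ and $\varphi,\psi\in C_c(\mathbb R^2)$. Sum over the individuals $\iota,\iota'$ of type $i$ alive at the rescaled times $t,t'$, with rescaled positions $x_\iota,x_{\iota'}$ and splitting time $\tau$. Then*
$$\frac1{N^2}\,\mathbb E\sum_{\iota,\iota'}\varphi(x_\iota)\psi(x_{\iota'})\mathbf 1_{\{0<\tau\le s\}}\xrightarrow[N\to\infty]{}\int_0^s\langle g_i^*(P_r\rho),P_{t-r}\varphi\,P_{t'-r}\psi\rangle\,dr.$$

### 4.4. Scope of the results

Three questions are not settled here.

- For the mixtures with $0<\gamma<\gamma_0$ and $(b_1,b_2)\ne(0,0)$, we identify the martingale problem but do not prove uniqueness of the limit.
- For $\gamma\ge\gamma_0$ we prove only Theorems 1 and 3 and Corollary 4.2. The constant $\gamma_0$ comes from a fourth moment estimate and is not claimed to be sharp.
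- In the mutually catalytic class we do not prove convergence of the whole forest.

## 5. Proof of the replacement of the rates (Theorem 1)

For a function $F$ on $I^2$ with $0\le F\le Ch$, define
$$\bar m(F)=\sup_{T,B}\ \limsup_{N\to\infty}\frac1{T|B|}\int_0^T\!\!\int_B\mathbb EF(w^N_t(x))\,dx\,dt.$$
This functional is monotone and subadditive, and $\bar m(h)\le(1+\theta)^2$. We have to show that $\bar m(|g_i-g_i^*|)=0$.

In the rest of this section $w$, $S_t$ and $p_t$ refer to the unscaled system. For $\tau\ge1$ define a probability measure on $[0,\tau]\times\mathbb Z^2$ by
$$\pi_\tau(dr,\{y\})=G_\tau^{-1}p_r(0,y)^2\,dr,\qquad G_\tau=\int_0^\tau p_{2r}(0,0)\,dr.$$
By recurrence, $G_\tau\to\infty$.

The function $\mathbb EF(w_t(x))$ is bounded. A fixed shift therefore changes its average over $[0,NT]\times\sqrt NB$ by $o(1)$. Hence, for every $\tau$,
$$\bar m(F)\le\limsup_{t\to\infty}\ \sup\int\pi_\tau(dr,dy)\,\mathbb EF(w_{t-r}(x+y)). \tag{5.1}$$
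The supremum runs over all $x$ and all systems with initial state bounded by $\theta$.

Fix $t\ge\tau$ and $x$. We use the martingales $U_s=S_{t-s}u_s(x)$ and $V_s=S_{t-s}v_s(x)$, $s\le t$. The first lemma says that type 2 rarely branches, even when sites are weighted by the smoothed density of type 1.

**Lemma 5.1.** *We have*
$$\int\pi_\tau(dr,dy)\,\mathbb E\big[(1+U_{t-r})\,(g_2\wedge1)(w_{t-r}(x+y))\big]\le CG_\tau^{-1/2},$$
*and the same bound holds with the types interchanged. In particular, $\bar m(g_i\wedge1)=0$ for $i=1,2$.*

**Proof.** Let $W=1+U$, $K>\theta$ and $\sigma=t\wedge\inf\{s:V_s>K\}$. The jumps of $V$ have size at most 1, so $V_\sigma\le K+1$. Since $W$ and $V$ have zero covariation, both $WV$ and $WV^2-\int W\,d\langle\!\langle V\rangle\!\rangle$ are martingales. Thus
$$\mathbb E\int_0^\sigma W_s\,d\langle\!\langle V\rangle\!\rangle_s\le\mathbb E[W_\sigma V_\sigma^2]\le(K+1)\theta(1+\theta).$$
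For $s<t$ we also have
$$\mathbb E[W_s;\sigma\le s]=\mathbb E[W_\sigma;\sigma\le s]\le K^{-1}\mathbb E[W_\sigma V_\sigma]\le\theta(1+\theta)/K.$$
By (3.3),
$$d\langle\!\langle V\rangle\!\rangle_s\ge\sum_yp_{t-s}(0,y)^2g_2(w_s(x+y))\,ds.$$
Split the expectation in the lemma according to whether $t-r<\sigma$. This bounds the left-hand side by $C\big((K+1)/G_\tau+1/K\big)$. Take $K=\theta+G_\tau^{1/2}$. The last assertion follows from (5.1). $\square$

We next replace the smoothed weight by the density itself. This is possible because high peaks are nearly flat.

**Lemma 5.2 (Segregation around a typical individual).** *For $0<\delta<1$ we have $\bar m(z_1\mathbf 1_{\{z_1>1,\,z_2\ge\delta\}})=0$, and likewise with the types interchanged.*

**Proof.** For $K\ge1$ put $F_K(z)=z_1\mathbf 1_{\{z_1>K,\,z_2\ge\delta\}}$. By (A3) there is $\beta>0$ with $g_2\wedge1\ge\beta$ on $\{z_1,z_2\ge\delta\}$. Hence $F_1\le F_K+(K/\beta)(g_2\wedge1)$, and Lemma 5.1 gives $\bar m(F_1)\le\bar m(F_K)$.

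Write $s=t-r$ and $Y=u_s(x+y)$. Then
$$F_K(w_s(x+y))\le\beta^{-1}U_s\,(g_2\wedge1)(w_s(x+y))+|Y-U_s|\mathbf 1_{\{Y>K\}}.$$
Let $R\le s$. The differences $Y-S_Ru_{s-R}(x+y)$ and $U_s-S_{R+r}u_{s-R}(x)$ are martingale increments over a time $R$. By (3.3) and (3.4), their variances are at most $CR$. Also $\mathbb P\{Y>K\}\le\theta/K$. The Cauchy–Schwarz inequality gives
$$\mathbb E[|Y-U_s|;Y>K]\le C\sqrt{R/K}+\theta\|p_R(y,\cdot)-p_{R+r}(0,\cdot)\|_1.$$
By (5.1) and Lemma 5.1,
$$\bar m(F_1)\le\frac{C}{\beta\sqrt{G_\tau}}+C\sqrt{R/K}+\theta\int\pi_\tau(dr,dy)\,\|p_R(y,\cdot)-p_{R+r}(0,\cdot)\|_1.$$
Let first $K\to\infty$. Then let $R\to\infty$, so that the last term vanishes by the local central limit theorem and dominated convergence. Finally let $\tau\to\infty$. $\square$

**Proof of Theorem 1.** Fix $\epsilon>0$. By (A2) there are $\delta<1<K$ such that $|g_i-g_i^*|\le\epsilon h$ on
$$\{z_1>K,\ z_2<\delta\}\cup\{z_1<\delta,\ z_2>K\}\cup\{z_1,z_2>K\}.$$
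This set contributes at most $\epsilon(1+\theta)^2$ to $\bar m(|g_i-g_i^*|)$.

On the strip $\{z_1>K,\ \delta\le z_2\le K\}$ we have $|g_i-g_i^*|\le C_Kz_1$. By Lemma 5.2, this strip and its mirror image contribute nothing.

There remains the square $[0,K]^2$. On it, (A3) gives for every $\delta'>0$
$$g_i+g_i^*\le C_K\delta'+C_{K,\delta'}(g_i\wedge1).$$
By Lemma 5.1 the square contributes nothing either. Let $\epsilon\to0$. $\square$

## 6. Proof of tightness and of the martingale problem (Proposition 4.1)

We return to the rescaled systems and assume $\gamma<\gamma_0$. The use of fourth moments to control planar collisions goes back to [6]. Our systems have no moment dual, so we derive a closed inequality instead.

**Lemma 6.1 (Mixed moments).** *There is $\alpha\in(0,\frac12)$ such that, for all $N$, $t\le T$, $0<r\le T$, $x$, $z$ and $i$,*
$$\mathbb E\big[h(w_t(z))\,(S_ru^i_t(x))^2\big]+\mathbb E\big[(S_ru^i_t(x))^4\big]\le Cr^{-\alpha}.$$

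**Proof.** Choose $c_i'>c_i$ with $\gamma'=\sqrt{c_1'c_2'}<\gamma_0$, and put $\ell(z)=1+z_1+z_2$. By (A1) and (A2), $g_i\le c_i'z_1z_2+C\ell$.

For this proof, multiply $u$ by $\sqrt{c_2'/c_1'}$. The branching coefficients of both types are then at most $\gamma'uv+C\ell$. The jump sizes and the migration term in (3.3) change only by constants.

Define, with suprema over $t\le T$, $x$, $z$ and $i$,
$$A(r)=\sup\mathbb E\big[u_t(z)v_t(z)(S_ru^i_t(x))^2\big],\qquad A_1(r)=\sup\mathbb E\big[\ell(w_t(z))(S_ru^i_t(x))^2\big],$$
and let $\Phi=1+A+A_1$. These functions are bounded for fixed $N$. They are nonincreasing by Jensen's inequality. By (3.4) and the Cauchy–Schwarz inequality,
$$\mathbb E\big[h(w_t(y))(1+S_ru^i_t(x))\big]\le C\Phi(r)^{1/2}. \tag{6.1}$$

By symmetry, take $i=1$. Consider the three martingales whose values at time $t-s$ are
$$U=S_su_{t-s}(z),\qquad V=S_sv_{t-s}(z),\qquad W=S_{s+r}u_{t-s}(x).$$
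Their initial values and their jumps are bounded by $C$. The compensator of $UW^2$ has differential
$$2W\,d\langle\!\langle U,W\rangle\!\rangle+U\,d\langle\!\langle W\rangle\!\rangle+dJ,$$
where $J$ is the compensator of $\sum\Delta U(\Delta W)^2$. For $UVW^2$, this expression is multiplied by $V$.

By (3.3), the density of $\langle\!\langle U,W\rangle\!\rangle$ at time $t-s$ is bounded in absolute value by
$$\gamma'\langle uv,\,p_s(z,\cdot)p_{s+r}(x,\cdot)\rangle+C\langle\ell(w),\,\hat p_s(z,\cdot)\hat p_{s+r}(x,\cdot)\rangle.$$
The two kernels have masses at most $\kappa/(2s+r)$ and $C/(s+r)$. Since $|\Delta W|\le C$, the density of $J$ is bounded by a constant times the same expression. The analogous bound holds for $\langle\!\langle W\rangle\!\rangle$, where the first kernel has mass at most $\kappa/(2s+2r)$.

By the Cauchy–Schwarz inequality, $\mathbb E[(uv)_{t-s}(y)VW]$ and $\mathbb E[(uv)_{t-s}(y)UV]$ are at most $A(s)$. With $\ell(w)$ in place of $uv$, they are at most $A_1(s)$. Using (6.1) for the term $V\,dJ$, we obtain
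$$A(r)\le C+\gamma'\kappa\int_0^T\Big(\frac2{2s+r}+\frac1{2s+2r}\Big)A(s)\,ds+C\int_0^T\frac{A_1(s)+\Phi(s)^{1/2}}{s+r}\,ds.$$
The same computation for $(1+U+V)W^2$ involves only terms covered by (6.1). It gives
$$A_1(r)\le C+C\int_0^T\frac{\Phi(s)^{1/2}}{s+r}\,ds.$$

Let $\|F\|=\sup_{0<r\le T}r^\alpha F(r)$. Since $\int_0^\infty s^{-\alpha}(s+r)^{-1}ds=\pi r^{-\alpha}/\sin\pi\alpha$, the two inequalities imply
$$\|A_1\|\le C(1+\|\Phi\|^{1/2}),\qquad \|A\|\le\frac{\gamma'\kappa\pi(2^\alpha+\frac12)}{\sin\pi\alpha}\|A\|+C(1+\|\Phi\|^{1/2}).$$
At $\alpha=\frac12$ the coefficient of $\|A\|$ is less than $2\pi\kappa\gamma'<1$. Choose $\alpha<\frac12$ for which it is still less than 1. Then $\|\Phi\|\le C(1+\|\Phi\|^{1/2})$. As $\|\Phi\|$ is finite, it is bounded uniformly in $N$.

Finally, the compensator of $W^4$ is bounded by $C\int(1+W^2)\,d\langle\!\langle W\rangle\!\rangle$. Its mean is at most $C\int_0^T\Phi(s)(s+r)^{-1}ds\le Cr^{-\alpha}$. $\square$

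*Families.* For Theorem 4 we also need to follow subpopulations. Fix $\delta>0$ and integers $m,M$. At each time $s_j=j\delta$, $1\le j\le m$, every living individual draws an independent uniform letter from $\{1,\dots,M\}$. Letters are inherited.

A *family* $a=(i;a_1,\dots,a_j)$ of length $j\in\{0,\dots,m\}$ consists of the individuals of type $i$ whose word begins with $a_1\cdots a_j$. Its density $\eta^a_t\le u^i_t$ is defined for $t\ge s_j$. Formula (3.3) holds for it, with $g_i\eta^a/u^i$ and $\eta^a$ in place of $g_i$ and $u^i$. Disjoint families have zero covariation. For diffusions we take $m=0$, so that the families are the two populations.

For a family $a$ of type $i$ and $0\le\varepsilon\le1$, put
$$K_t^\varepsilon=S_\varepsilon\eta^a_t\cdot S_\varepsilon u^{3-i}_t.$$
By (3.1) and (3.4), for fixed $\varepsilon>0$,
$$\sup_{t,x}\mathbb E\big|K^\varepsilon_t(x)-P_\varepsilon\eta^a_t(x)\,P_\varepsilon u_t^{3-i}(x)\big|\xrightarrow[N\to\infty]{}0. \tag{6.2}$$
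For a real random field $Z$ let
$$\|Z\|_B=\Big(\int_B\int_B\big(\mathbb E[Z(x)Z(y)]\big)^2dx\,dy\Big)^{1/4}.$$
If $Z$ and $Z'$ are independent, the Cauchy–Schwarz inequality gives
$$\mathbb E\Big[\Big(\int_BZZ'\Big)^2\Big]\le\|Z\|_B^2\,\|Z'\|_B^2. \tag{6.3}$$

**Lemma 6.2 (Collisions).**

(a) *For the whole populations, $\|K^\varepsilon_t\|_B\le C$ uniformly in $N$, $t\le T$ and $\varepsilon\in[0,1]$.*

(b) *For a family of length $j$ and $t>s_j$,*
$$\lim_{\varepsilon\downarrow0}\ \limsup_{N\to\infty}\ \sup_Z\ \mathbb E\Big|\int_B(K^0_t-K^\varepsilon_t)Z\Big|=0.$$
*The supremum runs over fields $Z$ which are independent of the system and satisfy $\|Z\|_B\le1$ and $\sup_x\mathbb E|Z(x)|\le1$.*

**Proof.** For $0<\tau\le t-s_j$ let $D^{\varepsilon,\tau}=K^\varepsilon_t-K^{\varepsilon+\tau}_{t-\tau}$. This is the increment over $[t-\tau,t]$ of the martingale $K_s^{\varepsilon+t-s}$, a product of two martingales with zero covariation. By the product rule, (3.3) and Lemma 6.1,
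$$\big|\mathbb E[D^{\varepsilon,\tau}(x)D^{\varepsilon,\tau}(y)]\big|\le C\int_\varepsilon^{\varepsilon+\tau}r^{-\alpha}\langle\hat p_r(x,\cdot),\hat p_r(y,\cdot)\rangle\,dr.$$
By (3.2), the kernel on the right has $L^2(dy)$-norm at most $Cr^{-1/2}$. Hence
$$\|D^{\varepsilon,\tau}\|_B^2\le C\tau^{1/2-\alpha}.$$

For (a), take $\tau=t$. Then $K_t^\varepsilon$ is the sum of the centered field $D^{\varepsilon,t}$ and a bounded deterministic function.

For (b), write
$$K_t^0-K_t^\varepsilon=D^{0,\tau}-D^{\varepsilon,\tau}+(K^\tau_{t-\tau}-K^{\tau+\varepsilon}_{t-\tau}).$$
By (6.3) and (3.4), the expectation in (b) is at most
$$C\tau^{1/4-\alpha/2}+C\sup_x\|p_\tau(x,\cdot)-p_{\tau+\varepsilon}(x,\cdot)\|_1.$$
Let $N\to\infty$, then $\varepsilon\to0$, then $\tau\to0$. $\square$

Proposition 4.1 is the case $m=0$ of the following lemma. We write $a^-$ for the family obtained by deleting the last letter of $a$.

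**Lemma 6.3.** *The processes $(\eta^a)_a$ are jointly tight, and every limit point $(X^a)_a$ is continuous. Let $a$ have type $i$ and length $j$.*

(i) *If $j\ge1$, then $X^a_{s_j}=M^{-1}X^{a^-}_{s_j}$.*

(ii) *$X^a$ and $X^{3-i}$ have a collision local time $L^a$. The means of $X_t^a$, of $X^a_t\otimes X_t^{3-i}$ and of $L^a$ are bounded by constants times Lebesgue measure.*

(iii) *From time $s_j$ on, the martingale property of Definition 3.3 holds for $X^a$, with $L^a$ in place of $L$, in the filtration generated by all families. Disjoint families have orthogonal martingales.*

**Proof.** Let $\varphi\in C_c^\infty$. The densities of the drift and of the bracket of $\langle\eta^a_t,\varphi\rangle$ are at most $C\int_Bh(w_t)$ for a suitable $B$. This quantity is bounded in $L^2$, uniformly in $N$ and $t\le T$. For the term $uv$ this follows from Lemma 6.2(a), and for the linear terms from (3.3) and (3.4).

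The jumps are $O(1/N)$. Aldous's criterion and the projection criterion for measure-valued processes ([17], Chapter 16) therefore give tightness, with continuous limits. By the Burkholder inequality, the martingales have bounded fourth moments.

The variable $\langle\eta^a_{s_j}-M^{-1}\eta^{a^-}_{s_j},\varphi\rangle$ is centered and has variance $O(1/N)$. This proves (i).

By (3.4), the measures $K^0_t(x)\,dt\,dx$ are tight. Along a further subsequence they converge, jointly with the families, to measures $L^a$. The bounds on the means follow from Fatou's lemma.

For fixed $\varepsilon$, $\iint\varphi K^\varepsilon$ converges jointly to the left-hand side of (2.1). Here we use (6.2), and we use (3.4) to truncate the Gaussian kernels. Now apply Lemma 6.2(b) with deterministic $Z$, integrate in time and use Fatou's lemma. This gives (2.1), and hence (ii).

The migration term in (3.3) is $O(1/N)$ in mean. For the branching term we have
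$$\Big|\frac{\eta^a}{u^i}g_i(w)-b_i\eta^a-c_iK^0\Big|\le|g_i(w)-g_i^*(w)|.$$
By Theorem 1 the brackets converge to the required limits. Also $\mathcal A\varphi\to\frac12\Delta\varphi$ uniformly. The moment bounds above give uniform integrability, so the martingale identities pass to the limit. $\square$

## 7. Proof for the independent and catalytic classes (Theorem 2)

Cases 1 and 2 of Theorem 2 follow from Lemma 6.3 and the next proposition.

**Proposition 7.1.** *If $c_1=0$, the law of a limit point $(X^a)_a$ is determined by $(b_1,b_2,c_2)$, $\rho$ and $(\delta,m,M)$.*

**Proof.** Let $\mathcal C$ be the set of continuous $f$ with $0\le f\le C_fe^{-|x|}$. Let $(\mathcal F_t)$ be the filtration of the families, and put $s_{m+1}=\infty$.

We use the usual extension of the martingales to martingale measures, and the Green function representation (see [19], Section II.5). In the form we need, it says the following. If $\varphi_s=P_{t-s}f-\int_s^tP_{r-s}F_r\,dr$ with $|f|,|F_r|\le Ce^{-|x|}$, then
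$$d\langle X^a_s,\varphi_s\rangle=\langle X^a_s,F_s\rangle\,ds+\int\varphi_s(x)\,M^a(ds,dx). \tag{7.1}$$
The bounds in Lemma 6.3(ii) supply the required integrability.

Moreover, $\sup_{s\le T}\langle X^a_s,e^{-|\cdot|/2}\rangle<\infty$ almost surely. Indeed, with $\varrho(x)=\exp(-\frac12\sqrt{1+|x|^2})$ the process $e^{-Cs}\langle X_s^a,\varrho\rangle$ is a supermartingale.

*Step 1 (Conditioning on the catalyst).* Let $s_j\le s\le t\le s_{j+1}$. For each family $a$ of type 1 and length $j$, let $\varphi^a$ be the mild solution of
$$-\partial_s\varphi=\tfrac12\Delta\varphi-\tfrac12b_1\varphi^2,\qquad \varphi_t=f_a\in\mathcal C.$$
By (7.1), $\exp(-\sum_a\langle X^a_s,\varphi^a_s\rangle)$ is a martingale. Together with Lemma 6.3(i), this determines the joint law of the type 1 families. Let $\mathcal K$ be the $\sigma$-field they generate.

Let $Z$ be a product of such exponentials at finitely many times. By backward induction, $\mathbb E[Z\mid\mathcal F_s]$ is a constant plus stochastic integrals against martingale measures of type 1. It is therefore orthogonal to every martingale $M^a(\varphi)$ of type 2. Hence
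$$\mathbb E\big[Z\,\mathbf 1_E\,(M^a_t(\varphi)-M^a_s(\varphi))\big]=0,\qquad E\in\mathcal F_s.$$
The variables $Z$ span a dense subspace of $L^2(\mathcal K)$. So the type 2 martingales remain martingales for $\mathcal G_t=\mathcal F_t\vee\mathcal K$. Being continuous, they keep their brackets.

*Step 2 (Regularity of the catalyst).* Lemma 6.1 and Fatou's lemma give $\mathbb E(P_rX^1_s(x))^4\le Cr^{-\alpha}$. If $r'\in[r/2,r]$ and $|x-y|\le\sqrt r$, then $P_{r'}(x,\cdot)\le CP_{2r}(y,\cdot)$. Thus, for $r\le2$ and a larger ball $B'$,
$$\sup_{x\in B,\ r'\in[r/2,r]}(P_{r'}X_s^1(x))^4\le\frac Cr\int_{B'}(P_{2r}X^1_s(y))^4\,dy.$$
Put $R_s=\sup_{x\in B,\,r\le2}r^{1/2}P_rX^1_s(x)$. Summing over dyadic $r$, we get $\mathbb ER_s^4\le C$. By Hölder's inequality, for $\beta\le1$,
$$\sup_{x\in B,\ s\le T,\ \varepsilon\le1}\int_s^{s+\beta}P_{r-s+\varepsilon}X^1_r(x)\,dr\le C\beta^{1/4}\Big(\int_0^{T+1}R_r^4\,dr\Big)^{1/4}. \tag{7.2}$$

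*Step 3 (The reactant).* Fix $s_j\le s_*<t\le s_{j+1}$. Let $a$ now range over the families of type 2 and length $j$, and let $f_a\in\mathcal C$. Let $\varphi=\varphi^{a,\varepsilon}$ solve
$$\varphi_s=P_{t-s}f_a-\frac12\int_s^tP_{r-s}\big[(b_2+c_2P_\varepsilon X^1_r)\varphi_r^2\big]\,dr,\qquad0\le\varphi_s\le P_{t-s}f_a.$$
Such a solution is obtained as the monotone limit of the solutions with truncated coefficient. It is a measurable functional of $X^1$.

Almost surely, $(\varphi^{a,\varepsilon})_{\varepsilon\le1}$ is equicontinuous on compact sets. To see this, split the integral with a smooth cutoff at $r-s\approx\beta$. The part with small $r-s$ is uniformly small by (7.2). In the other part, a kernel which is uniformly Lipschitz in $(s,x)$ is integrated against a measure whose mass is bounded uniformly in $\varepsilon$.

Since $\varphi^{a,\varepsilon}\le Ce^{-|x|}$, the processes
$$\Xi^\varepsilon_s=\exp\Big(-\sum_a\langle X^a_s,\varphi_s^{a,\varepsilon}\rangle\Big)$$
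are almost surely equicontinuous as well.

Put $L^{a,\varepsilon}(dr,dx)=P_\varepsilon X^1_r(x)\,X^a_r(dx)\,dr$. We have the identity
$$\int\psi(x)P_\varepsilon(x,y)P_\varepsilon(x,z)\,dx=P_{2\varepsilon}(y,z)\,P_{\varepsilon/2}\psi\big(\tfrac{y+z}2\big).$$
Together with Lemma 6.3(ii), it shows that $\int\psi\,dL^{a,2\varepsilon}$ differs from the left-hand side of (2.1) by $o(1)$ in $L^1$. Hence $\int\psi\,dL^{a,\varepsilon}\to\int\psi\,dL^a$ in $L^1$ for every $\psi\in C_c$.

By Step 1, (7.1) and Itô's formula,
$$\mathbb E\Big[e^{-\sum_a\langle X^a_t,f_a\rangle}\,\Big|\,\mathcal G_{s_*}\Big]-\Xi^\varepsilon_{s_*}=\frac{c_2}2\sum_a\mathbb E\Big[\int_{[s_*,t]\times\mathbb R^2}\Xi_r^\varepsilon\,(\varphi^{a,\varepsilon}_r)^2\,d(L^a-L^{a,\varepsilon})\,\Big|\,\mathcal G_{s_*}\Big].$$
The contribution of large $|x|$ is small in $L^1$, uniformly in $\varepsilon$, by Lemma 6.3(ii). After a continuous cutoff in $x$, the integrands almost surely form a relatively compact set in the uniform norm. The integrals therefore tend to zero in probability. They are uniformly integrable, by the $L^1$ convergence of $L^{a,\varepsilon}$.

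So the conditional expectation on the left is the $L^1$-limit of $\Xi^\varepsilon_{s_*}$. For each $\varepsilon$, this is a prescribed functional of $X^1$ and $(X^a_{s_*})_a$. Induction over finitely many times, using Lemma 6.3(i) at the times $s_j$, now determines the joint law of all families. $\square$

## 8. Proofs for the mutually catalytic class (Theorems 2 and 3)

We use Mytnik's self-duality function [18]. Smoothed or approximate versions of this duality appear in [9, 16]. Our systems are not self-dual, but Theorem 1 shows that the defect is negligible.

Put $\omega=e^{\mathrm i\pi/4}$ and $\lambda=\sqrt{c_2/c_1}$, so that $\lambda^2c_1=\lambda\gamma=c_2$. For a complex function $\psi$ define
$$\Lambda(w,\psi)=\lambda\langle u,\psi\rangle+\langle v,\bar\psi\rangle.$$
If $\psi=\omega\psi^1+\bar\omega\psi^2$ with $\psi^1,\psi^2\ge0$, then
$$|e^{-\Lambda(w,\psi)}|\le1,\qquad\operatorname{Re}(\psi\cdot\psi)=2\psi^1\psi^2. \tag{8.1}$$

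Let $\mathcal T$ be the set of functions $f=\omega f^1+\bar\omega f^2$ with nonnegative $f^1,f^2\in C_c(\mathbb R^2)$. The functions $e^{-\Lambda(\cdot,f)}$, $f\in\mathcal T$, are closed under products and under complex conjugation. They generate the Borel $\sigma$-field of $\mathcal M^2$, and hence determine finite measures on it.

**Proof of Theorem 2, case 3.** Fix $0\le s_*<t$ and $f\in\mathcal T$. Let $G$ be a continuous function of the states at finitely many times in $[0,s_*]$, with $|G|\le1$.

Let $(\tilde u,\tilde v)$ be an independent diffusion system with both rates equal to $\gamma z_1z_2$. Rescale it with a second parameter $n$, and start it in $(\Pi_nf^1,\Pi_nf^2)$. A subscript $n$ refers to its lattice. Lemma 6.2 applies to it, and we write $\tilde K^\varepsilon$ for its collision fields. By (3.4), uniformly in $n$, $r\le t$ and $\varepsilon\in[0,1]$,
$$\mathbb E\big[\tilde u_r(x)+\tilde v_r(x)+\tilde K^\varepsilon_r(x)\big]\le Ce^{-|x|}. \tag{8.2}$$
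For $\varepsilon>0$ set
$$\psi_r=P_\varepsilon(\omega\tilde u_r+\bar\omega\tilde v_r),\qquad\zeta_s=P_\varepsilon(\lambda\omega u_s+\bar\omega v_s),$$
$$\Xi(s,r)=e^{-\Lambda(w_s,\psi_r)}=e^{-\langle\tilde u_r,\zeta_s\rangle-\langle\tilde v_r,\bar\zeta_s\rangle}.$$

Let $D_1(s,r)$ and $D_2(s,r)$ be the drifts of $\Xi$ in $s$ and in $r$, as given by Itô's formula. The formula extends to these test functions by truncation, using (8.2) and the moment bounds of Definition 3.2. The same bounds show that $\mathbb E[GD_1]$ and $\mathbb E[GD_2]$ are continuous in $(s,r)$. Therefore
$$\mathbb E[G\,\Xi(t,0)]-\mathbb E[G\,\Xi(s_*,t-s_*)]=\int_{s_*}^t\mathbb E\big[G\,(D_1-D_2)(s,t-s)\big]\,ds. \tag{8.3}$$
We let $N\to\infty$, then $n\to\infty$, then $\varepsilon\to0$. Below, $r=t-s$, and errors are measured in $L^1(ds\otimes\mathbb P)$.

*Step 1 (The drift in $s$).* Fix $n$ and $\varepsilon$. By (8.2) and the Cauchy–Schwarz inequality,
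$$\mathbb E\,\tilde u_r(x)^2\le\big(\mathbb E\,\tilde u_r(x)\ \mathbb E\,\tilde u_r(x)^3\big)^{1/2}\le C_ne^{-|x|/2},$$
and likewise for $\tilde v$. So $\psi_r(x)$ and its first three derivatives have second moments at most $C_{n,\varepsilon}e^{-|x|/2}$. We have
$$D_1=\Xi\Big\{-\Lambda(w_s,\mathcal A\psi_r)+\tfrac12\lambda^2\langle g_1(w_s),(\Pi\psi_r)^2\rangle+\tfrac12\langle g_2(w_s),(\Pi\bar\psi_r)^2\rangle\Big\}+\mathcal R.$$
For diffusions, $\mathcal R=0$. For particles, Taylor's formula and (8.1) give
$$|\mathcal R|\le C\sum_eq(e)\langle h(w_s),|\nabla_e\Pi\psi_r|^2\rangle+C\Big(1\wedge\frac{\|\psi_r\|_\infty}N\Big)\langle h(w_s),|\Pi\psi_r|^2\rangle.$$
By independence, (3.4) and dominated convergence, $\mathcal R\to0$ as $N\to\infty$. In the same way we may replace $\mathcal A$ by $\frac12\Delta$ and drop $\Pi$. By Theorem 1 and independence, we may replace $g_i(w)$ by $c_iuv$. Using (8.1), we get
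$$D_1=\Xi\Big\{-\Lambda(w_s,\tfrac12\Delta\psi_r)+2c_2\langle u_sv_s,P_\varepsilon\tilde u_r\,P_\varepsilon\tilde v_r\rangle\Big\}+o(1). \tag{8.4}$$

*Step 2 (The drift in $r$).* We have exactly
$$D_2=\Xi\Big\{-\langle\tilde u_r,\mathcal A_n\zeta_s\rangle-\langle\tilde v_r,\mathcal A_n\bar\zeta_s\rangle+2c_2\langle\tilde u_r\tilde v_r,\Pi_nP_\varepsilon u_s\,\Pi_nP_\varepsilon v_s\rangle\Big\}.$$
As $n\to\infty$, the kernels of $\mathcal A_nP_\varepsilon$ and $\Pi_nP_\varepsilon$ converge to those of $\frac12\Delta P_\varepsilon$ and $P_\varepsilon$. The convergence is in $L^1(dy)$, uniformly in $x$. The kernel of $\Delta P_\varepsilon$ is symmetric. By (3.4) and (8.2) we conclude that, uniformly in $N$,
$$D_2=\Xi\Big\{-\Lambda(w_s,\tfrac12\Delta\psi_r)+2c_2\langle\tilde u_r\tilde v_r,P_\varepsilon u_s\,P_\varepsilon v_s\rangle\Big\}+o(1). \tag{8.5}$$

*Step 3 (Cancellation).* The Laplacian terms in (8.4) and (8.5) cancel. By the bounds on the means, the part of the remaining integrals outside a large ball $B$ is uniformly small. Inside $B$ we use (6.2) for both systems. It then remains to bound
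$$\mathbb E\Big|\int_B(K^0_s\tilde K^\varepsilon_r-K^\varepsilon_s\tilde K^0_r)\Big|\le\mathbb E\Big|\int_B(K^0_s-K^\varepsilon_s)\tilde K^\varepsilon_r\Big|+\mathbb E\Big|\int_B(\tilde K^0_r-\tilde K_r^\varepsilon)K^\varepsilon_s\Big|.$$
By Lemma 6.2(a) and (3.4), fixed multiples of $\tilde K^\varepsilon_r$ and of $K^\varepsilon_s$ may serve as the field $Z$ in Lemma 6.2(b). Both terms therefore vanish in the iterated limit, for each $s\in(s_*,t)$. They are uniformly bounded, so their time integrals vanish too.

*Step 4 (Conclusion).* Let $X$ be a limit point of $(w^N)$. For fixed $n$ and $\varepsilon$, we may pass to the limit on the left of (8.3), since (3.4) and (8.2) control the spatial tails. Also $\psi_0=P_\varepsilon\Pi_nf\to f$ in $L^1(dx)$ as $n\to\infty$ and $\varepsilon\to0$. Thus
$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\Big|\mathbb E\big[G(X)e^{-\Lambda(X_t,f)}\big]-\mathbb E\big[G(X)e^{-\Lambda(X_{s_*},\psi_{t-s_*})}\big]\Big|=0.$$

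The same auxiliary systems can be used for any two limit points with the same $c_1,c_2$ and $\rho$, even if these come from different models. If their laws agree at the times $t_1<\dots<t_k=s_*$, the last display shows that they agree at $t_1,\dots,t_k,t$. By induction, starting from $X_0=\rho$, the two laws coincide. Together with Proposition 4.1, this proves the theorem. $\square$

**Proof of Theorem 3.** The hypothesis says that $\lambda^2g_1=g_2$. By (A1) it forces $b_1=b_2=0$. Fix $0\le t_1<\dots<t_k=t$ and $f_1,\dots,f_k\in\mathcal T$.

Take the auxiliary system with $n=N$, and write $\xi=\omega\tilde u+\bar\omega\tilde v$. Start it in $\xi_0=\Pi f_k$, and add $\Pi f_l$ to it at time $t-t_l$ for each $l<k$. The product formula in (3.4) is preserved by these deterministic additions. Hence $\mathbb E[\tilde u_r(x)\tilde v_r(x)]\le Ce^{-|x|}$, for every $\gamma$.

The process
$$\Xi(s)=\exp\Big(-\sum_{l:\,t_l<s}\Lambda(w_{t_l},f_l)-\Lambda(w_s,\xi_{t-s})\Big)$$
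is continuous at the times $t_l$. Between these times we differentiate as in (8.3), without smoothing. The migration terms cancel exactly. By (8.1) and $\lambda^2g_1=g_2$,
$$\frac d{ds}\mathbb E\,\Xi(s)=2\,\mathbb E\big[\Xi(s)\,\langle g_2(w_s)-g^*_2(w_s),\tilde u_{t-s}\tilde v_{t-s}\rangle\big].$$
Using $|\Xi|\le1$ and independence, we obtain
$$\Big|\mathbb Ee^{-\sum_l\Lambda(w_{t_l},f_l)}-\mathbb Ee^{-\Lambda(w_0,\xi_t)}\Big|\le C\int_0^t\!\!\int e^{-|x|}\,\mathbb E\,|g_2-g_2^*|(w_s(x))\,dx\,ds.$$
The right-hand side tends to zero by Theorem 1 and (3.4). For $w^{*,N}$ it equals zero.

The finite-dimensional laws of both sequences are tight by (3.4). Along any subsequence on which both converge, their limits agree on a determining class. This proves the claim. $\square$

## 9. Proofs for the forests (Theorem 4 and Corollary 4.2)

**Proof of Theorem 4.** For a compact set $E$ of marks, $\nu_1^N(E)$ has bounded mean by (3.4). The mass which $\nu^N_k$ gives to samples with all marks in $E$ is $\nu^N_1(E)^k$, and the distances in such samples are bounded. So the sampling measures are tight.

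Let $F$ be a continuous, compactly supported function of $k$ marks and their distances. Let $E$ contain all marks in its support. Introduce the letters of Section 6, with $m\delta$ larger than all times in $E$.

For two points of the forest, let $\hat\tau$ be $\delta$ times the length of the longest common prefix of their words. Put $\hat\tau=0$ if their types differ. Define $\hat\nu^N_k$ like $\nu_k^N$, with $\hat\tau$ in place of $\tau$.

Almost surely no branching occurs at a time $s_j$. So the two points share their first $\lfloor\tau/\delta\rfloor$ letters. If both have a further letter, it was drawn by two different individuals. Given the forest, we therefore have $|\hat\tau-\tau|\le\delta$ with probability at least $1-1/M$. If $\operatorname{osc}_F$ denotes the modulus of continuity of $F$ in the maximum norm, then
$$\mathbb E\Big[\big|\nu^N_k(F)-\hat\nu^N_k(F)\big|\ \Big|\ \text{forest}\Big]\le\Big(\operatorname{osc}_F(2\delta)+\frac{k^2\|F\|_\infty}M\Big)\nu_1^N(E)^k. \tag{9.1}$$

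Spreading each individual over its lattice cell changes $\hat\nu^N_k(F)$ by $o(1)$ in probability. After this change, $\hat\nu^N_k(F)$ is a finite sum of integrals of continuous functions against
$$\prod_{l=1}^k\eta^{a_l}_{t_l}(dx_l)\,dt_l.$$
Here each $t_l$ ranges over one of the intervals $[s_j,s_{j+1})$, and $a_l$ is a family of the corresponding length $j$. This functional of the families is continuous at continuous paths.

By Lemma 6.3 and Proposition 7.1, any finite number of the variables $\hat\nu^N_k(F)$ therefore converge jointly with $w^N$. The limit law depends only on $b,c,\rho$ and $(\delta,m,M)$.

By (9.1), the approximation error tends to zero in probability as $\delta\to0$ and $M\to\infty$, uniformly in $N$. Hence the same convergence holds for the variables $\nu_k^N(F)$, with a limit law depending only on $b$, $c$ and $\rho$. $\square$

**Proof of Corollary 4.2.** In rescaled time, individuals of type $i$ at $x$ split at total rate $\frac N2g_i(w_r(x))$. Each split produces two ordered pairs of sisters.

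The descendants of two sisters form subpopulations with zero covariation. As in (3.4), the mean of the product of their contributions is the product of the means. Since a cell has area $1/N$, the expression in the corollary equals
$$\int_0^s\langle\mathbb Eg_i(w_r),S_{t-r}\varphi\,S_{t'-r}\psi\rangle\,dr+o(1).$$
By Theorem 1, with (3.4) controlling the spatial tails, we may replace $g_i$ by $g_i^*$. By (3.4), $\mathbb Eg_i^*(w_r)=g_i^*(S_rw_0)$. This converges boundedly to $g_i^*(P_r\rho)$, and the claim follows. $\square$
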